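# A short proof of Lacker's sharp chaos bound for mean field Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacker proved that, at high temperature, the law of $k$ particles in an $n$-particle mean field Gibbs measure is within $O(k^2/n^2)$ of a product measure in relative Fisher information. His proof first obtains $O(k^3/n^2)$ and then bootstraps. We give a direct proof under the same hypotheses, based on one identity that follows from exchangeability. It removes the remainder term from his bound. A small refinement gives the asymptotically optimal constant.

## 1. The theorem

Fix $\beta>0$ and an absolutely continuous probability measure $\lambda$ on $\mathbb R^d$. Let $V:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be symmetric and bounded below, with weak gradient $\nabla_1V\in L^1_{\rm loc}$. Define

$$
P^n(dx)\propto\exp\Big(-\frac{\beta}{n-1}\sum_{1\le i<j\le n}V(x_i,x_j)\Big)\lambda^{\otimes n}(dx),
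$$

and let $P^n_k$ be the law of the first $k$ particles. Let $\mu$ be a probability measure satisfying

$$
\mu(dx)\propto e^{-\beta\varphi(x)}\lambda(dx),\qquad \varphi(x)=\langle\mu,V(x,\cdot)\rangle ,
$$

where $\langle\mu,f\rangle=\int f\,d\mu$. The relative Fisher information is $I(\nu\,|\,\nu')=\int|\nabla\log\frac{d\nu}{d\nu'}|^2d\nu$, and is $+\infty$ if the density or its gradient does not exist.

The two hypotheses are those of [1]:

$$
M:=\int\big|\nabla_1V(x,y)-\langle\mu,\nabla_1V(x,\cdot)\rangle\big|^2P^n_2(dx,dy)<\infty,\tag{M}
$$

and, for some $\gamma>0$ with $\theta:=\beta\sqrt\gamma<1$,

$$
|\langle\nu-\mu,\nabla_1V(x,\cdot)\rangle|^2\le\gamma\, I(\nu\,|\,\mu)\qquad\text{for all }x\in\mathbb R^d,\ \nu\in\mathcal P(\mathbb R^d).\tag{T}
$$

As in [1], the gradients of $\varphi$ and of the marginal densities are computed by differentiating under the integral sign. We use no regularity beyond what is used there. The appendix comments on this shared convention.

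**Theorem 1.** *Under (M) and (T), for all $2\le k\le n$,*

$$
I(P^n_k\,|\,\mu^{\otimes k})\le\frac{\beta^2M}{(1-\theta)^4}\,\frac{k(k-1)}{(n-1)^2}.
$$

### Relation to Lacker's statement

The main theorem of Lacker [1, Theorem 2.2] states that, for $1<k<n$,

$$
I(P^n_k\,|\,\mu^{\otimes k})\le k\beta^2M\Big(C\,\frac{\sqrt{k-1}}{n-1}+\theta^{\,n-k}\Big)^2.\tag{L}
$$

Theorem 1 gives (L) with $C=(1-\theta)^{-2}$ and without the term $\theta^{n-k}$.

The explicit bound on $C$ printed in [1] is

$$
C_L(\theta)=\frac{4\pi}{\log(1/\theta)}\Big(\frac{1+\theta^2}{(1-\theta)^2}+\frac{2}{e\log(1/\theta)}\Big).
$$

If $\theta\ge e^{-4\pi}\approx3.5\cdot10^{-6}$, the first factor is at least $1$, so our constant is smaller than $C_L$. If $\theta<e^{-4\pi}$, our constant is less than $1.00001$.

In this last range the printed value needs correcting. It tends to $0$ as $\theta\to0$, whereas Section 3 shows that (L) is false for every $C\le1$. Theorem 1 gives (L) with $C\le\max\{C_L,\,1.00001\}$ for every $\theta$.

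### Previous work

Ben Arous and Zeitouni [2] proved a global entropy bound, which gives the rate $O(k/n)$ by subadditivity. The rate $O(k^2/n^2)$ for Gibbs measures is due to Lacker [1]. Later work includes the following.

- Kook, Zhang, Chewi, Erdogdu and Li [3] give a streamlined proof of the sharp rate in relative entropy, up to logarithms. They assume smooth potentials, a log-Sobolev inequality and a stricter smallness condition.
- Ren and Wang [4] obtain the sharp entropy rate beyond weak interactions. They assume a nonlinear log-Sobolev inequality and transport inequalities for the conditional laws.
- Zhang [5] treats Rényi divergences, using a Fisher information bound of order $k^3/n^2$, up to logarithms.
- Grass, Guillin and Poquet [6] prove sharp Fisher information bounds for the dynamics with smooth coefficients.

These results have different hypotheses or conclusions. To my knowledge, the simplest known proof of (L) is the original one. After computing the marginal scores, it has four stages:

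1. Derive a recursion in $k$ by the triangle inequality.
2. Solve it to get a preliminary $O(k^3/n^2)$ bound with a remainder.
3. Use that bound at $k=3$, and (T) again, to estimate a three-particle correlation.
4. Derive and solve a second, improved recursion.

### What is new

The new ingredient is identity (3) below. It evaluates exactly the contribution of the interactions among the first $k$ particles, which is the term that forces the bootstrap in [1]. What remains is one linear recursion and one application of Cauchy–Schwarz. There is no preliminary rate, three-particle estimate, second recursion or remainder.

The idea of applying (T) to the conditional law of one more particle, in (2), is Lacker's. Viewing scores as orthogonal projections is classical in information theory; see, for example, [7]. Both facts are derived below.

## 2. Proof of Theorem 1

Let $(X_1,\dots,X_n)\sim P^n$. For random vectors write $(Y,Z)=\mathbb E[Y\cdot Z]$ and $\|Y\|^2=(Y,Y)$. Let $\mathbb E_k$ be conditional expectation given $X_1,\dots,X_k$. Put $N=n-1$, $m=\beta^2M$, and

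$$
\xi_j=\beta\big(\nabla_1V(X_1,X_j)-\langle\mu,\nabla_1V(X_1,\cdot)\rangle\big)\qquad(2\le j\le n),
$$

$$
S=\frac1N\sum_{j=2}^n\xi_j,\qquad S_k=\mathbb E_kS,\qquad u_k=\|S_k\|^2 .
$$

Then $\|\xi_j\|^2=m$. Conditional expectations are orthogonal projections, so $u_1\le\dots\le u_n<\infty$.

**Scores.** Let $f_k=dP^n_k/d\mu^{\otimes k}$. Since

$$
f_n\propto\exp\Big(\beta\sum_i\varphi(x_i)-\frac\beta N\sum_{i<j}V(x_i,x_j)\Big),
$$

we have $\nabla_1f_n=-Sf_n$. Integrating out $x_{k+1},\dots,x_n$ against $\mu$ gives $\nabla_1f_k=-S_kf_k$. By symmetry, $\|\nabla_i\log f_k\|^2=u_k$ for every $i\le k$, so

$$
I(P^n_k\,|\,\mu^{\otimes k})=k\,u_k.\tag{1}
$$

For $j>k$, the conditional law $\nu$ of $X_j$ given $X_1,\dots,X_k$ has $\mu$-density proportional to $f_{k+1}(X_1,\dots,X_k,\cdot)$. Hence $\mathbb E\,I(\nu\,|\,\mu)=\|\nabla_{k+1}\log f_{k+1}\|^2=u_{k+1}$. As $\mathbb E_k\xi_j=\beta\langle\nu-\mu,\nabla_1V(X_1,\cdot)\rangle$, hypothesis (T) gives

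$$
\|\mathbb E_k\xi_j\|^2\le\theta^2u_{k+1}\qquad(j>k).\tag{2}
$$

**The recursion.** By exchangeability, $(S,\xi_j)$ does not depend on $j$. It therefore equals its average over $j$, which is $(S,S)=u_n$. For $j\le k$ we have $\mathbb E_k\xi_j=\xi_j$, so

$$
(S_k,\xi_j)=(S,\xi_j)=u_n\qquad(2\le j\le k).\tag{3}
$$

For $j>k$, inequality (2) and $u_k\le u_{k+1}$ give $(S_k,\xi_j)=(S_k,\mathbb E_k\xi_j)\le\theta u_{k+1}$. Average over $j$ and use $(S_k,S)=u_k$:

$$
u_k\le\frac{k-1}{N}\,u_n+\theta\,\frac{n-k}{N}\,u_{k+1}.\tag{4}
$$

At $k=n$ this holds with the last term absent. We iterate (4), using $(n-k)/N\le1$. For $k\ge2$ we have $k-1+i\le(k-1)(1+i)$, and so

$$
u_k\le\frac{u_n}{N}\sum_{i\ge0}\theta^i(k-1+i)\le\frac{(k-1)\,u_n}{(1-\theta)^2N}.\tag{5}
$$

**Conclusion.** Take $k=2$ in (3) and (5). By Cauchy–Schwarz,

$$
u_n^2=(S_2,\xi_2)^2\le m\,u_2\le\frac{m\,u_n}{(1-\theta)^2N}.
$$

Thus $u_n\le m/((1-\theta)^2N)$. Substituting this in (5) and using (1) proves the theorem. ∎

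**Remark.** By (1), inequality (5) is a quadratic form of subadditivity:

$$
I(P^n_k\,|\,\mu^{\otimes k})\le\frac1{(1-\theta)^2}\,\frac{k(k-1)}{n(n-1)}\;I(P^n\,|\,\mu^{\otimes n}).
$$

The rate $(k/n)^2$ appears as the fraction of all pairs that lie among the first $k$ particles.

## 3. Complement: the optimal constant

This section is not needed for Theorem 1.

**Proposition 2.** *Assume (M) and (T). For $1\le k\le n$, put $q=\theta\frac{n-k}{n-1}$. Then*

$$
I(P^n_k\,|\,\mu^{\otimes k})\le\frac{\beta^2M}{(1-\theta)(1-q)}\;\frac{k\big(k-1+\frac q{1-q}\big)}{(n-1)^2}.\tag{6}
$$

*For each $\theta\in(0,1)$ there is a Gaussian model in which the ratio of the two sides tends to $1$ as $k\to\infty$, uniformly in $n\ge k$.*

*Proof.* At every level from $k$ upward, the coefficient of the last term in (4) is at most $q$. Hence

$$
u_k\le\frac{u_n}{N}\sum_{i\ge0}q^i(k-1+i)=\frac{u_n}{(1-q)N}\Big(k-1+\frac q{1-q}\Big).
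$$

For (6) it remains to show that $Nu_n\le m/(1-\theta)$. We may assume $Nu_n\ge m$. The vector $Y=NS-\xi_n$ depends only on $X_1,\dots,X_{n-1}$. By (3),

$$
\|Y\|^2=N^2u_n-2Nu_n+m\le N^2u_n .
$$

Then (3) and (2) give

$$
Nu_n-m=(Y,\xi_n)=(Y,\mathbb E_{n-1}\xi_n)\le\theta Nu_n,
$$

which proves (6).

For sharpness we use the Gaussian example of [1]. Take $d=\beta=1$ and

$$
V(x,y)=\tfrac\theta2(x-y)^2,\qquad\lambda=\mathcal N\big(0,\tfrac1{1-\theta}\big),\qquad\mu=\mathcal N(0,1).
$$

The Gaussian Talagrand and log-Sobolev inequalities give $(\int y\,d\nu)^2\le W_2^2(\nu,\mu)\le I(\nu\,|\,\mu)$, where $W_2$ is the quadratic Wasserstein distance. So (T) holds with $\gamma=\theta^2$.

Let $J$ denote the all-ones matrix. The precision matrix of $P^n$ is $(1+\theta/N)\mathrm{Id}-(\theta/N)J$. Therefore $P^n_k$ is centered Gaussian with covariance $s(\mathrm{Id}+cJ)$, where

$$
s=\frac N{N+\theta},\qquad c=\frac{\theta}{(1-\theta)N}.
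$$

In particular $M=\theta^2s(1+c)\to\theta^2$ as $n\to\infty$.

The covariance has eigenvalue $s$ with multiplicity $k-1$, and eigenvalue $s(1+kc)$ once. Each eigenvalue $\sigma$ contributes $(1-\sigma)^2/\sigma$ to the Fisher information relative to the standard Gaussian. Thus

$$
I(P^n_k\,|\,\mu^{\otimes k})=\frac{s\theta^2}{N^2}\Big(k-1+\frac{(k-1+\theta)^2}{(1-\theta)(1-q+\theta/N)}\Big).
$$

As $k\to\infty$, both sides of (6) are asymptotic to $\theta^2k^2/((1-\theta)(1-q)N^2)$, uniformly in $n\ge k$. ∎

**Consequence for (L).** Take $k=\lfloor\sqrt n\rfloor$ in this example. Then $q\to0$ and the term $\theta^{n-k}$ is negligible, so (L) forces $C\ge(1-\theta)^{-1}$. Combining this with (6) and $q\le\theta$, the best constant $C_*(\theta)$ in (L) satisfies

$$
(1-\theta)^{-1}\le C_*(\theta)\le(1-\theta)^{-3/2}.
$$

For $\theta\le10^{-6}$ we have $C_L(\theta)<0.96$, so the printed constant cannot hold there. The slip does not affect the rate in [1]: the $\ell=0$ term of a geometric series is lost where the constant $C_2$ is introduced.

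In summary, the printed constant is valid whenever $C_L\ge1.00001$ and invalid whenever $C_L\le1$. In between, our constant exceeds it by less than $10^{-5}$, if at all.

## Appendix. Differentiation under the integral sign

For an arbitrary absolutely continuous $\lambda$, the densities $f_k$ are defined only $\lambda^{\otimes k}$-almost everywhere, so their gradients require a convention. Both [1] and Section 2 differentiate the explicit formulas under the integral sign. We add here a check, not carried out in [1], that this gives the usual derivatives in either of two cases.

- **(a)** The function $x\mapsto\int|\nabla_1V(x,y)|\,\lambda(dy)$ is locally integrable. In this case put $\Omega=\mathbb R^d$.
- **(b)** The density of $\lambda$ is locally bounded on $\mathbb R^d$, and locally bounded away from zero on an open set $\Omega$ with $\lambda(\Omega)=1$.

Case (a) includes bounded forces with any $\lambda$. Case (b) includes every continuous density, with no further condition on $V$. Together they cover the corollaries and examples of [1]. Adding a constant to $V$, we may assume $V\ge0$, so that $\mu\le\text{const}\cdot\lambda$.

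*The gradient of $\varphi$.* Put $b(x)=\langle\mu,\nabla_1V(x,\cdot)\rangle$. Since $\varphi<\infty$ holds $\mu$-almost everywhere, $\varphi$ is bounded on some bounded set $A$ of positive Lebesgue measure. For each ball $B\supset A$, the Poincaré inequality gives

$$
\|h\|_{L^1(B)}\le C_{A,B}\big(\|h\|_{L^1(A)}+\|\nabla h\|_{L^1(B)}\big),\qquad h\in W^{1,1}(B).\tag{7}
$$

In case (a), apply (7) to $V(\cdot,y)$ and integrate against $\mu(dy)$. This gives $\varphi\in L^1(B)$, and Fubini's theorem gives $\nabla\varphi=b$.

In case (b), let $\chi\ge0$ be smooth, compactly supported, radially nonincreasing and equal to $1$ near $0$. For large $R$, let $\mu_R$ be the probability measure proportional to $\chi(\cdot/R)^2\mu$. Define $\varphi_R$ and $b_R$ with $\mu_R$ in place of $\mu$.

The density of $\mu_R$ is bounded and compactly supported, so $\nabla\varphi_R=b_R$ by Fubini. Since $I(\mu_R\,|\,\mu)=O(R^{-2})$, hypothesis (T) gives $b_R\to b$ uniformly. By (7), $\varphi_R$ is bounded in $L^1(B)$. Monotone convergence, applied before normalizing $\mu_R$, then gives $\varphi_R\to\varphi$ in $L^1(B)$. Again $\nabla\varphi=b$.

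*The marginals.* Put $G=\exp(-\frac\beta N\sum_{i<j}V(x_i,x_j))\le1$, and let $K\subset\Omega^k$ be compact. For $i\le k$ and $j\ne i$, the function $|\nabla_1V(x_i,x_j)|\,G$ is integrable over $K\times(\mathbb R^d)^{n-k}$ against $dx_1\cdots dx_k\otimes\lambda^{\otimes(n-k)}$.

In case (a) this follows from $G\le1$ and $\nabla_1V\in L^1_{\rm loc}$. In case (b), write $|\nabla_1V|\le|b|+|\nabla_1V-b|$. The first term is locally integrable. The second is controlled by (M), because Lebesgue measure on $K$ is at most a constant times $\lambda^{\otimes k}$.

By Fubini, $g_k=\int G\,d\lambda^{\otimes(n-k)}$ lies in $W^{1,1}_{\rm loc}(\Omega^k)$, with $\nabla_ig_k=\int\nabla_iG\,d\lambda^{\otimes(n-k)}$. Hence

$$
f_k=\text{const}\cdot g_k\exp\Big(\beta\sum_{i\le k}\varphi(x_i)\Big)
$$

has a version that is locally absolutely continuous on almost every coordinate line in $\Omega^k$. The product rule gives $\nabla_1f_k/f_k=-S_k$ almost everywhere, as used in Section 2.
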